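\documentclass[a4paper]{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\DL}{D_{(\leftarrow)}}

\begin{document}
\title[The universal quantum invariant and doubled crossings]
{The universal quantum invariant and doubled crossings:
a short proof of Suzuki's reconstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki proved that Kashaev's homomorphism carries the universal tangle
invariant of the Drinfeld double of a finite dimensional Hopf algebra $A$ to
a state sum in the $S$-tensor of the Heisenberg double. We give a short proof
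of this theorem, including the existence of the homomorphism. On $A$ and on
its dual the homomorphism is the comultiplication, and the comultiplication
doubles a crossing. The comparison therefore takes place in $A$ and its dual,
and needs no relation of either double. Kashaev's factorization of the
$R$-matrix is a special case of the result. The same method gives the
invariance of the state sum under colored moves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal quantum invariant $J(T)$ of a framed tangle $T$ \cite{Law,Oht}
is computed from a diagram, with one $R$-matrix at each crossing. For a
Drinfeld double, Suzuki \cite{Suz} expressed it as a state sum with one
solution of the pentagon relation at each ideal tetrahedron of the tangle
complement. The purpose of this paper is to give a simpler proof of her
theorem.

\subsection{Reconstruction and extension of the universal quantum invariant}

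Let $A$ be a finite dimensional Hopf algebra over a field, with Drinfeld
double $D(A)$ and Heisenberg double $H(A)$. The canonical element $S$ of
$H(A)^{\otimes 2}$ solves the pentagon relation \cite{BS,Kas}. Kashaev
\cite{Kas} found a homomorphism
$\phi\colon D(A)\to H(A)\otimes H(A)^{\op}$ under which the $R$-matrix splits
into four variants of $S$.

Replace each strand of a diagram $D$ of an $n$-component tangle $T$ by two
parallel strands. Each crossing becomes four, and these stand for the four
tetrahedra of an octahedron. Placing variants of $S$ on them gives a state sum
$J'(D)$. The reconstruction theorem \cite[Theorem 4.1]{Suz} is the identity
\begin{equation}\label{intro}
\phi^{\otimes n}\bigl(J(T)\bigr)
=\Bigl(\prod_i\bar\theta_i^{\,d(D_i)}\Bigr)J'(\DL).
\end{equation}
Here $\DL$ is $D$ with its left-to-right extrema replaced by curls, $d(D_i)$
is a signed count of these extrema on the $i$th component, and $\bar\theta$ is
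the image of the ribbon element. We prove \eqref{intro} for every $A$ and
every framed tangle, closed components included (Theorem \ref{main}). As a
by-product we reprove the invariance of $J'$ under colored moves
\cite[Theorem 5.1]{Suz}, in the form corrected in \cite{MST}.

\subsection{The method and earlier work}

The only proof of \eqref{intro} known to us is the original one. It has four
ingredients:
\begin{enumerate}
\item an explicit formula for $\phi$ on $A^*\otimes A$, and a calculation
showing that it is multiplicative \cite[Theorem 3.3]{Suz};
\item the factorization of $\phi^{\otimes2}(R)$, quoted from \cite{Kas};
\item a list of expansions in four summation indices, according to the type
and the orientation of a crossing \cite[Lemma 4.3]{Suz};
\item a passage to the $0$-framed tangle and back, by inserting kinks and
comparing writhes.
\end{enumerate}
We also compare the two sides one crossing at a time. The simplification comes
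from postponing the passage to $H(A)$. In a doubled crossing each strand is
always under or always over, so its labels can be multiplied in $A$ or in the
dual of $A$. These are Hopf algebras, whereas $H(A)$ is not, and in them the
doubled crossing is just the coproduct of the original one
(Lemma \ref{doubling}). This one identity replaces (2) and (3). Viewing $\phi$
as a coproduct reduces (1) to a single substitution (Lemma \ref{phi}). Step (4)
is not needed, because the curls of $\DL$ spell out the Drinfeld element and
its inverse. The proof uses only textbook facts about $D(A)$ and $J$, and no
result of \cite{Kas} or \cite{Suz}.

The tools themselves are known. Lemma \ref{doubling} is the one-crossing case
of the classical rule that doubling a strand corresponds to the
comultiplication; see \cite{RT,Hab,BV}. The commutation relations in
Section \ref{doubles} and the formula for $\phi$ appear in \cite{Kas} in terms
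of structure constants, with the verification left to the reader. The form we
give them comes from the description of the doubles as cocycle twists
\cite{DT,Lu}, in which $\phi$ is an instance of the comultiplication between
twists \cite{Bic}. None of this theory is needed below. Recently Shibuya and
Terashima \cite{ST} obtained Kashaev's factorized $R$-matrix, which they too
draw as a doubled crossing, from Frobenius $2$-algebras. Their main theorem
concerns the Yang--Baxter equation.

\subsection{Organization of this paper}

Section \ref{universal} fixes the conventions for $J$, and
Section \ref{doubles} constructs $\phi$. The reconstruction theorem is proved
in Section \ref{reconstruction}. Section \ref{extension}, which that proof does
not use, treats colored diagrams and triangulations.

\section{Universal quantum invariant}\label{universal}

We work over a field $k$. The comultiplication, counit and antipode of any Hopf
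algebra are written $\Delta$, $\varepsilon$ and $\gamma$, with
$\Delta(z)=z_{(1)}\otimes z_{(2)}$. Subscripts without parentheses, as in
$R_{13}$ or $\theta_i$, indicate tensor factors.

\subsection{Ribbon Hopf algebras}

In a quasi-triangular Hopf algebra with $R$-matrix
$R=\sum\alpha\otimes\beta$, the Drinfeld element and its inverse are
\begin{equation}\label{u}
u=\sum\gamma(\beta)\alpha,\qquad u^{-1}=\sum\beta\gamma^2(\alpha),
\end{equation}
and $u\gamma(u)$ is central \cite[Section VIII.4]{Kassel}. A ribbon element is
a central square root $\theta$ of $u\gamma(u)$ with $\gamma(\theta)=\theta$,
$\varepsilon(\theta)=1$ and
$\Delta(\theta)=(R_{21}R)^{-1}(\theta\otimes\theta)$.

\subsection{Universal quantum invariant for framed tangles}

Let $U$ be a ribbon Hopf algebra and $T=T_1\cup\dots\cup T_n$ an oriented
framed tangle. Take a blackboard framed diagram $D=D_1\cup\dots\cup D_n$ of $T$
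built from vertical segments, maxima, minima and $\times$-shaped crossings. On
each closed component fix a base point away from the crossings and extrema.

A crossing $c$ has \emph{type} $+$ if its over strand joins the upper right to
the lower left, and type $-$ otherwise. The type ignores orientations. The
\emph{weight} of a crossing of type $\pm$ is
\begin{equation}\label{weight}
w(c)=(\gamma^s\otimes\gamma^t)(R^{\pm1}),
\end{equation}
where $s$ is $0$ or $1$ according as the under strand runs down or up, and $t$
is defined likewise by the over strand. The first factor of $w(c)$ labels the
under strand and the second labels the over strand. A maximum traversed from
left to right is labeled $u^{-1}\theta$, and a minimum traversed from left to
right is labeled $u\theta^{-1}$. There are no other labels.

To \emph{read} a strand is to multiply its labels from left to right while
moving against its orientation, starting at the base point if it is closed.
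Reading all components gives $J(D)\in U^{\otimes n}$. For any algebra $V$, put
$V_i=V$ if $T_i$ is an arc, and $V_i=V/\mathrm{Span}_k\{ab-ba\}$ if $T_i$ is
closed. The class of $J(D)$ in $\bigotimes_iU_i$ depends only on $T$
\cite{Oht}. This class is $J(T)$.

\section{Drinfeld double and Heisenberg double}\label{doubles}

Let $A$ be a finite dimensional Hopf algebra; its antipode is bijective. Let
$B=(A^{\op})^*$. Thus, for $x,y\in A$ and $f,g\in B$,
\begin{gather*}
\pair{fg}{x}=\pair{f}{x_{(1)}}\pair{g}{x_{(2)}},\qquad
\pair{f}{xy}=\pair{f_{(2)}}{x}\pair{f_{(1)}}{y},\\
\pair{\gamma f}{\gamma x}=\pair{f}{x}.
\end{gather*}
(In \cite{Suz}, $f_{(1)}\otimes f_{(2)}$ is written $f''\otimes f'$, and
$\gamma f$ is written $\bar\gamma^*(f)$.) Let $\{e_a\}$ and $\{e^a\}$ be dual
bases, and put $R=\sum_ae_a\otimes e^a\in A\otimes B$. The three formulas above
and the antipode axiom say that
\begin{equation}\label{R}
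\begin{gathered}
(\Delta\otimes1)(R)=R_{13}R_{23},\qquad(1\otimes\Delta)(R)=R_{13}R_{12},\\
(\gamma\otimes\gamma)(R)=R,\qquad(\gamma\otimes1)(R)=R^{-1}.
\end{gathered}
\end{equation}

\subsection{The two doubles}

Each of $D(A)$ and $H(A)$ is the vector space $B\otimes A$, contains $A$ and
$B$ as subalgebras, and has $fx=f\otimes x$. The products are determined by
\begin{align}
xf&=\pair{f_{(1)}}{x_{(1)}}\,f_{(2)}x_{(2)}\,
\pair{f_{(3)}}{\gamma^{-1}x_{(3)}}&&\text{in }D(A),\label{D}\\
xf&=\pair{f_{(1)}}{x_{(1)}}\,f_{(2)}x_{(2)}&&\text{in }H(A).\label{H}
\end{align}
The Drinfeld double is a quasi-triangular Hopf algebra with $R$-matrix $R$, and
$A$ and $B$ are Hopf subalgebras of it \cite[Section IX.4]{Kassel}.

For $z$ in $A$ or $B$, let $\tilde z$ denote $\gamma(z)$ regarded as an element
of $H(A)^{\op}$. Elements with a tilde are always multiplied in $H(A)^{\op}$,
so $z\mapsto\tilde z$ is an algebra homomorphism on $A$ and on $B$. Since
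$\gamma$ reverses coproducts and preserves the pairing, relation \eqref{H} for
$\gamma x$ and $\gamma f$ reads
\begin{equation}\label{Hop}
\tilde f\tilde x=\tilde x_{(1)}\tilde f_{(1)}\,\pair{f_{(2)}}{x_{(2)}},
\end{equation}
where $\tilde x_{(1)}$ means $\widetilde{x_{(1)}}$. We have
\[
\pair{f_{(1)}}{x_{(1)}}\pair{f_{(2)}}{\gamma^{-1}x_{(2)}}
=\pair{f}{\gamma^{-1}(x_{(2)})x_{(1)}}=\varepsilon(f)\varepsilon(x),
\]
so the pairing in \eqref{Hop} can be moved to the other side:
\begin{equation}\label{Hop2}
\tilde x\tilde f=\tilde f_{(1)}\tilde x_{(1)}\,
\pair{f_{(2)}}{\gamma^{-1}x_{(2)}}.
\end{equation}

\subsection{Kashaev's homomorphism}

Put $E=H(A)\otimes H(A)^{\op}$. Relations \eqref{H} and \eqref{Hop2} are the
left and the right half of \eqref{D}, and the comultiplication joins them.

\begin{lemma}[Kashaev \cite{Kas}]\label{phi}
There is a unique algebra homomorphism $\phi\colon D(A)\to E$ with
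$\phi(z)=z_{(1)}\otimes\tilde z_{(2)}$ for all $z\in A$ and all $z\in B$.
\end{lemma}

\begin{proof}
On $A$ and on $B$ the formula is a composite of algebra homomorphisms. It
respects \eqref{D}, because \eqref{H} and \eqref{Hop2} give
\begin{align*}
\phi(x)\phi(f)=x_{(1)}f_{(1)}\otimes\tilde x_{(2)}\tilde f_{(2)}
&=\pair{f_{(1)}}{x_{(1)}}\,
f_{(2)}x_{(2)}\otimes\tilde f_{(3)}\tilde x_{(3)}\,
\pair{f_{(4)}}{\gamma^{-1}x_{(4)}}\\
&=\pair{f_{(1)}}{x_{(1)}}\,\phi(f_{(2)})\phi(x_{(2)})\,
\pair{f_{(3)}}{\gamma^{-1}x_{(3)}}.\qedhere
\end{align*}
\end{proof}

\section{Reconstruction of the universal quantum invariant}
\label{reconstruction}

From now on $J$ is the invariant of the ribbon Hopf algebra
$D(A)^\theta=D(A)[\theta]/(\theta^2-u\gamma(u))$. Let $E^{\bar\theta}$ be an
algebra with a homomorphism $E\to E^{\bar\theta}$, suppressed from the
notation, and an element $\bar\theta$ that commutes with $\phi(D(A))$ and
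satisfies $\bar\theta^2=\phi(u\gamma(u))$. Then $\phi$ extends to a
homomorphism $D(A)^\theta\to E^{\bar\theta}$ with $\phi(\theta)=\bar\theta$.
The algebra used in \cite{Suz} is
$E[\bar\theta]/(\bar\theta^2-\phi(u\gamma(u)))$. The proof works for every
choice; see Remark \ref{root}.

\subsection{The state sum of the Heisenberg double}\label{statesum}

We recall Suzuki's construction. Let $\zeta(D)$ be the diagram in which each
strand of $D$ is replaced by two parallel copies. As seen when traveling along
the strand, the right copy is called \emph{thin} and the left copy
\emph{thick}. Base points are doubled too.

Give each crossing of $\zeta(D)$ its weight \eqref{weight}, which lies in
$A\otimes B$, and leave all extrema unlabeled. Interpret a label $z$ as
$z\in H(A)$ on a thin strand, and as $\tilde z\in H(A)^{\op}$ on a thick
strand. In this way $R$ becomes one of the four $S$-tensors
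\[
S=\sum e_a\otimes e^a,\quad S'=\sum\tilde e_a\otimes e^a,\quad
S''=\sum e_a\otimes\tilde e^a,\quad\tilde S=\sum\tilde e_a\otimes\tilde e^a.
\]
Reading the thin and the thick copy of each component gives
$J'(D)\in E^{\otimes n}$.

Let $\DL$ be obtained from $D$ by replacing each left-to-right maximum and
minimum by the curl in Figure \ref{fig}(a) and (b), respectively. All extrema
of $\DL$ run from right to left. Let $d(D_i)$ be the number of left-to-right
maxima of $D_i$ minus the number of its left-to-right minima. Finally, let
$J''(D)$ be the class in $\bigotimes_iE^{\bar\theta}_i$ of
\[
\Bigl(\prod_i\bar\theta_i^{\,d(D_i)}\Bigr)J'(\DL)
\in(E^{\bar\theta})^{\otimes n}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\begin{scope}[xshift=-7cm]
\draw (-0.7,-1)--(0.35,0.05)
  .. controls (1.1,0.8) and (-1.1,0.8) .. (-0.35,0.05);
\draw[white,line width=6pt] (-0.2,-0.1)--(0.2,-0.5);
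\draw[->] (-0.35,0.05)--(0.7,-1);
\node at (0,-1.7) {(a)};
\end{scope}
\begin{scope}[xshift=-4.2cm]
\draw (-0.7,1)--(0.35,-0.05)
  .. controls (1.1,-0.8) and (-1.1,-0.8) .. (-0.35,-0.05);
\draw[white,line width=6pt] (-0.2,0.1)--(0.2,0.5);
\draw[->] (-0.35,-0.05)--(0.7,1);
\node at (0,-1.7) {(b)};
\end{scope}
\draw[->] (-1.8,1.2) node[above]{$1$}--(0.6,-1.2);
\draw[->,line width=1.5pt] (-0.6,1.2) node[above]{$2$}--(1.8,-1.2);
\draw[white,line width=7pt] (0.6,1.2)--(-1.8,-1.2);
\draw[white,line width=7pt] (1.8,1.2)--(-0.6,-1.2);
\draw[->] (0.6,1.2) node[above]{$3$}--(-1.8,-1.2);
\draw[->,line width=1.5pt] (1.8,1.2) node[above]{$4$}--(-0.6,-1.2);
\node at (0,-1.7) {(c)};
\end{tikzpicture}
\caption{(a), (b) The curls replacing a left-to-right maximum and minimum.
(c) The double of a downward crossing of type $+$.}\label{fig}
\end{figure}

\begin{theorem}[{Suzuki \cite[Theorem 4.1]{Suz}}]\label{main}
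For every $n$-component framed tangle $T$ and every diagram $D$ of $T$,
\[
\phi^{\otimes n}\bigl(J(T)\bigr)=J''(D)\quad\in\bigotimes_iE^{\bar\theta}_i.
\]
More precisely, before any quotient is taken, we have
\begin{align}
J(D)&=\Bigl(\prod_i\theta_i^{\,d(D_i)}\Bigr)J(\DL)
&&\text{with }J(\DL)\in D(A)^{\otimes n},\label{first}\\
\phi^{\otimes n}\bigl(J(\DL)\bigr)&=J'(\DL)
&&\text{in }E^{\otimes n}.\label{second}
\end{align}
\end{theorem}

A braid diagram has no extrema, so \eqref{second} contains the following. The
last formula is Kashaev's factorization, and is the case of
Figure \ref{fig}(c).

\begin{corollary}
If $D$ is a braid diagram, then $\phi^{\otimes n}(J(D))=J'(D)$. In particular
$\phi^{\otimes2}(R)=S''_{14}S_{13}\tilde S_{24}S'_{23}$.
\end{corollary}

\subsection{Doubling a crossing}

For a crossing $c$, number the strands of $\zeta(c)$ as follows: $1$ and $2$
are the thin and thick copies of the under strand, and $3$ and $4$ are the thin
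and thick copies of the over strand. All labels on $1$ and $2$ lie in $A$, and
all labels on $3$ and $4$ lie in $B$. We can therefore read these strands in
$A$ and $B$, without passing to $H(A)$ or $H(A)^{\op}$. Call the result
$w(\zeta(c))\in A\otimes A\otimes B\otimes B$.

\begin{lemma}\label{doubling}
For every crossing $c$ we have $w(\zeta(c))=(\Delta\otimes\Delta)(w(c))$.
\end{lemma}

\begin{proof}
Suppose first that both strands run down. For type $+$, Figure \ref{fig}(c) and
\eqref{R} give
\[
w(\zeta(c))=R_{14}R_{13}R_{24}R_{23}=(\Delta\otimes\Delta)(R).
\]
For type $-$, both $c$ and $\zeta(c)$ are the inverse braids, so both sides are
replaced by their inverses.

Now reverse a downward strand of $c$. This applies $\gamma$ to the
corresponding factor of $w(c)$. On each of the two copies, every label receives
$\gamma$ and the order of reading is reversed, so the product of the labels
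receives $\gamma$. Moreover the right and left copies are exchanged. Hence the
corresponding pair of factors of $w(\zeta(c))$ receives
$\tau\circ(\gamma\otimes\gamma)$, where $\tau$ is the flip. Since
$\Delta\circ\gamma=\tau\circ(\gamma\otimes\gamma)\circ\Delta$, the identity is
preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The crossings in Figure \ref{fig}(a) and (b) have weights
$(\gamma\otimes1)(R^{-1})=(\gamma^2\otimes1)(R)$ and $(1\otimes\gamma)(R)$. By
\eqref{u}, the two curls read
\[
\sum e^a\gamma^2(e_a)=u^{-1}\qquad\text{and}\qquad\sum\gamma(e^a)e_a=u.
\]
The extrema they replace read $u^{-1}\theta$ and $u\theta^{-1}$. As $\theta$ is
central and $\DL$ has labels only at crossings, this proves \eqref{first}.

Expand the weights of the crossings of $\DL$ into pure tensors. In each term of
the resulting sum, a component reads $z^1\cdots z^m$, where each label $z^j$
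lies in $A$ or in $B$. By Lemma \ref{doubling}, passing to $\zeta(\DL)$
replaces each $z^j$ by $z^j_{(1)}$ on the thin copy and $z^j_{(2)}$ on the
thick copy. The maps from $A$ and $B$ to $H(A)$ and $H(A)^{\op}$ are algebra
homomorphisms, so they may be applied after this replacement. The two copies
therefore read
\[
z^1_{(1)}\cdots z^m_{(1)}\otimes\tilde z^1_{(2)}\cdots\tilde z^m_{(2)}
=\phi(z^1)\cdots\phi(z^m)=\phi(z^1\cdots z^m),
\]
by Lemma \ref{phi}. Summing the terms proves \eqref{second}.

Finally, apply $\phi^{\otimes n}$ to \eqref{first} and use \eqref{second}.
Since $\phi$ sends commutators to commutators, the resulting identity descends
to $\phi^{\otimes n}(J(T))=J''(D)$.
\end{proof}

\begin{remark}\label{root}
We explain why \eqref{second} is stated in $E^{\otimes n}$ and why
$E^{\bar\theta}$ is left flexible. First, $\phi\colon D(A)\to E$ is injective.
Indeed, the products $\tilde f\tilde x$ span $H(A)^{\op}$ by \eqref{Hop2}, so
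$f\otimes x\mapsto\tilde f\tilde x$ is bijective. Hence there is a linear form
$\lambda$ with $\lambda(\tilde f\tilde x)=\varepsilon(f)\varepsilon(x)$, and
$(1\otimes\lambda)\phi(fx)=fx$.

Next, $H(A)\cong\mathrm{End}_k(A^*)$ (see \cite[Section 2]{MST}), so $E$ is a
matrix algebra. If $\bar\theta$ is required to commute with all of $E$, then
$E^{\bar\theta}=0$ whenever $u\gamma(u)$ is not a scalar, because the kernel of
$E\to E^{\bar\theta}$ then contains a nonzero commutator. To avoid this
collapse, take the $2\times2$ matrices over $E$, with $E$ embedded diagonally
and
\[
\bar\theta=\begin{pmatrix}0&\phi(u\gamma(u))\\1&0\end{pmatrix}.
\]
With this choice $\phi$ is injective on $D(A)^\theta$, so $J''(D)$ determines
$J(T)$ when $T$ has no closed component.
\end{remark}

\section{Extension to colored diagrams and colored triangulations}
\label{extension}

\subsection{Colored diagrams and colored moves}

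A \emph{colored diagram} is an oriented tangle diagram $Z$, possibly with
virtual crossings, in which each component is declared thin or thick. Label and
read $Z$ by the rule used for $\zeta(D)$ in Section \ref{statesum}, ignoring
virtual crossings and working modulo commutators on closed components. The
result is again denoted $J'(Z)$. We consider the following moves from
\cite[Section 5.2]{Suz}.

\begin{enumerate}
\item \emph{Colored Pachner $(2,3)$ moves.} Number three strands $1,2,3$ from
left to right at the top. Take the two sides of the braid relation with
crossings of type $+$. From top to bottom, the crossings are $12,13,23$ on the
first side and $23,13,12$ on the second. Make the crossing $13$ virtual on the
first side if strand $2$ is thin, and on the second side if it is thick. The
move exchanges the two sides. Strand $2$ runs down, while strands $1$ and $3$
have any orientation and thickness.
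\item \emph{Colored $(0,2)$ moves.} Cancel two vertically stacked crossings of
opposite types, with any orientations and thicknesses.
\item \emph{Symmetry moves.} These are the Reidemeister-type moves for virtual
crossings.
\item \emph{Planar isotopies.} At a crossing, the two strands both point down,
left, up or right. Call a planar isotopy \emph{exceptional} if it turns a real
crossing into or out of the right-pointing position.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 5.1]{Suz}, \cite{MST}}]\label{moves}
The state sum $J'$ is invariant under the moves {\rm(1)--(3)} and under
non-exceptional planar isotopies. If $\gamma^2=1$, it is invariant under all
planar isotopies.
\end{theorem}

The first assertion is invariance under the relation called $\sim_c'$ in
\cite{Suz}. For $\gamma^2=1$, that paper also claims invariance under the
Pachner moves with strand $2$ reversed. This claim is false, as pointed out in
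\cite[Section 4]{MST}, and we omit it.

\begin{proof}
In (1), strand $1$ is always under and strand $3$ is always over, so we read
them in $A$ and in $B$. Reversing one of them applies $\gamma$ to its factor on
both sides, and its thickness only selects a homomorphism to be applied
afterwards. It thus suffices to show
\begin{align*}
R_{23}R_{12}&=R_{12}R_{13}R_{23}&&\text{in }A\otimes H(A)\otimes B,\\
R_{12}R_{23}&=R_{23}R_{13}R_{12}&&\text{in }A\otimes H(A)^{\op}\otimes B,
\end{align*}
where the middle labels in the second line carry tildes. Pair the first factor
with $f\in B$ and the third with $x\in A$, as in the usual proof of the
pentagon relation. The two identities become exactly \eqref{H} and
\eqref{Hop}. In the same way, (2) reduces to $RR^{-1}=R^{-1}R=1$ in
$A\otimes B$.

The moves (3) change neither the labels nor their order. A planar isotopy
preserves the order of the labels but may rotate crossings. By \eqref{R}, the
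weight \eqref{weight} equals $(\gamma^m\otimes1)(R)$, with $m=s-t$ for type $+$
and $m=1+s-t$ for type $-$. The values of $m$ are as follows.
\[
\begin{array}{l|cccc}
&\text{down}&\text{left}&\text{up}&\text{right}\\\hline
\text{positive crossing}&0&0&0&2\\
\text{negative crossing}&1&1&1&-1
\end{array}
\]
So only an exceptional isotopy changes a weight, and it does so by
$\gamma^{\pm2}\otimes1$.
\end{proof}

\subsection{$3$-dimensional descriptions}

A colored singular triangulation in the sense of \cite[Section 6]{Suz} comes
with a colored diagram $Z$, its type, whose real crossings index the
tetrahedra. By definition, a colored move of triangulations induces the
corresponding move of types. Theorem \ref{moves} is therefore also the
invariance of $J'$ on colored triangulations. The octahedral triangulation of a
tangle complement associated to a diagram $D$ has type $\zeta(D)$
\cite[Proposition 7.1]{Suz}. This topological identification, which we neither
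use nor reprove, lets one read the right-hand side of \eqref{intro} as a state
sum over ideal tetrahedra.

\begin{thebibliography}{99}

\bibitem{BS} S. Baaj and G. Skandalis,
\emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de
$C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993),
425--488.

\bibitem{BV} D. Bar-Natan and R. van der Veen,
\emph{Perturbed Gaussian generating functions for universal knot invariants},
arXiv:2109.02057.

\bibitem{Bic} J. Bichon, \emph{Hopf--Galois objects and cogroupoids},
Rev. Un. Mat. Argentina \textbf{55} (2014), no.~2, 11--69.

\bibitem{DT} Y. Doi and M. Takeuchi,
\emph{Multiplication alteration by two-cocycles: the quantum version},
Comm. Algebra \textbf{22} (1994), 5715--5732.

\bibitem{Hab} K. Habiro, \emph{Bottom tangles and universal invariants},
Algebr. Geom. Topol. \textbf{6} (2006), 1113--1214.

\bibitem{Kas} R. M. Kashaev,
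\emph{The Heisenberg double and the pentagon relation},
St. Petersburg Math. J. \textbf{8} (1997), 585--592; arXiv:q-alg/9503005.

\bibitem{Kassel} C. Kassel, \emph{Quantum groups},
Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem{Law} R. J. Lawrence,
\emph{A universal link invariant using quantum groups},
Differential geometric methods in theoretical physics (Chester, 1988),
World Scientific, 1989, 55--63.

\bibitem{Lu} J.-H. Lu,
\emph{On the Drinfeld double and the Heisenberg double of a Hopf algebra},
Duke Math. J. \textbf{74} (1994), 763--776.

\bibitem{MST} S. M. Mihalache, S. Suzuki and Y. Terashima,
\emph{The Heisenberg double of involutory Hopf algebras and invariants of
closed $3$-manifolds}, Algebr. Geom. Topol. \textbf{24} (2024), 3669--3691;
arXiv:2104.03037.

\bibitem{Oht} T. Ohtsuki,
\emph{Colored ribbon Hopf algebras and universal invariants of framed links},
J. Knot Theory Ramifications \textbf{2} (1993), 211--232.

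\bibitem{RT} N. Yu. Reshetikhin and V. G. Turaev,
\emph{Ribbon graphs and their invariants derived from quantum groups},
Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem{ST} H. Shibuya and Y. Terashima,
\emph{Frobenius $2$-algebras and $R$-matrices}, arXiv:2611.29898.

\bibitem{Suz} S. Suzuki,
\emph{The universal quantum invariant and colored ideal triangulations},
Algebr. Geom. Topol. \textbf{18} (2018), 3363--3402; arXiv:1612.08262.

\end{thebibliography}
\end{document}
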